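\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\begin{document}

\title{Homotopies of 2-Cocycles on Higher-Rank Graphs\\ and the Thom Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gillaspy proved that homotopic 2-cocycles on a row-finite $k$-graph with no
sources yield twisted $C^*$-algebras with isomorphic $K$-theory, by an
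isomorphism which respects the vertex projections. We give a short proof of
this theorem. We write down an isomorphism between the crossed products of the
two algebras by the gauge action of $\R^k$, and then apply Connes' Thom
isomorphism. No $C([0,1])$-algebra, AF decomposition, or Morita equivalence is
needed.
\end{abstract}

\section{Introduction}

A higher-rank graph, or $k$-graph, is a category of paths whose lengths lie in
$\N^k$. Kumjian and Pask \cite{kp} attached a $C^*$-algebra to such a category
$\Lambda$, and Kumjian, Pask, and Sims \cite{kps-twisted} showed how to twist
its relations by a circle-valued 2-cocycle $c$. The resulting algebras
$C^*(\Lambda,c)$ include the noncommutative tori. As those examples show, the
isomorphism class of the algebra can change when $c$ varies continuously.

The $K$-theory is more rigid. By Theorem 5.4 of \cite{kps-kthy}, twisting
$C^*(\Lambda)$ by the exponential of a real-valued cocycle leaves its
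$K$-groups unchanged. Gillaspy extended this to arbitrary homotopies of
cocycles in Theorem 4.1 of \cite{gillaspy}. The purpose of this article is to
give a simpler proof of her result:

\begin{mainthm}[Gillaspy]
Suppose that $c_0$ and $c_1$ are homotopic 2-cocycles on a row-finite $k$-graph
$\Lambda$ with no sources. There is an isomorphism
\[K_*(C^*(\Lambda,c_0))\cong K_*(C^*(\Lambda,c_1))\]
which takes $[s_v]$ to $[s_v]$ for every vertex $v$.
\end{mainthm}

The proofs in \cite{kps-kthy,gillaspy} follow Elliott's strategy for
noncommutative tori \cite{elliott}. In \cite{gillaspy}, one passes to
groupoids, builds a $C([0,1])$-algebra and identifies its fibers, and
trivializes this algebra for the skew product $\Lambda\times_d\Z^k$ using its
AF structure. One then takes a crossed product by $\Z^k$, applies the
Pimsner--Voiculescu sequence and the Five Lemma $k$ times, and returns to
$\Lambda$ by a Morita equivalence. The theorem has since been generalized to
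product systems over $\N^k$ by Fletcher, Gillaspy, and Sims \cite{fgs}, using
iterated Cuntz--Pimsner algebras (see also \cite{hs}). It has also been
generalized to ample and \'etale groupoids by B\"onicke \cite{bonicke} and by
B\"onicke and Proietti \cite{bp}, using the Baum--Connes conjecture. Each of
these arguments constructs an algebra over $[0,1]$ and proves that its
evaluation maps are invertible in $K$-theory.

Here we compare the two endpoints directly. Letting $\R^k$ act through the
gauge action, we show that
\begin{equation}\label{intro-iso}
C^*(\Lambda,c_1)\rtimes\R^k\;\cong\;C^*(\Lambda,c_0)\rtimes\R^k ,
\end{equation}
by a map which multiplies each generator $s_\lambda$ by an explicit phase
function on $\Lambda^\infty\times\R^k$. The proof uses only the universal
properties of the algebras involved. Connes' Thom isomorphism \cite{connes},
which takes the place of the Pimsner--Voiculescu sequence as the one
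$K$-theoretic input, then gives the theorem at once.

Several of the ideas are borrowed. The Thom isomorphism was applied to twisted
group algebras by Packer and Raeburn \cite{pr}, and to deformations by actions
of $\R^k$ by Rieffel \cite{rieffel}. Closest to our argument is Kasprzak's
proof (\cite{kasprzak} Theorem 3.13; see also \cite{neshveyev}) that Rieffel
deformation preserves $K$-theory because it preserves the crossed product.
This gives \eqref{intro-iso} when $c_1\overline{c_0}$ is the exponential of a
bilinear form in the degrees of the paths. A general cocycle is not a function
of the degrees, and our contribution is to construct the phase functions in
that generality (Lemma \ref{primitive}). The construction combines the
standard device of averaging with a partition of unity and the function
$\kappa$ from the proof of \cite{kps-kthy} Theorem 4.2, whose idea is credited
there to Whitehead.

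\subsection{Outline}
Section \ref{background} fixes notation and states the standard facts we use.
Section \ref{homotopies}, which involves no operator algebras, shows that the
ratio of two homotopic cocycles is the coboundary of a family of functions on
$\Lambda^\infty\times\R^k$. In Section \ref{final} we use these functions to
prove \eqref{intro-iso} and Theorem \ref{main}, and we deduce the groupoid
formulation stated in the introduction of \cite{gillaspy}.

\section{$k$-graphs and crossed products}\label{background}

\begin{defn}[\cite{kp} Definition 1.1]
Let $k\geq1$. A \emph{$k$-graph} is a countable category $\Lambda$ with a
functor $d:\Lambda\to\N^k$ such that each path (morphism) of degree $m+n$
factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$.
\end{defn}

We write $r,s$ for the range and source maps, $\Lambda^n=d^{-1}(n)$, and
$v\Lambda^n=\Lambda^n\cap r^{-1}(v)$ for a vertex $v\in\Lambda^0$. Throughout,
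$\Lambda$ is \emph{row-finite with no sources}: each $v\Lambda^n$ is finite and
nonempty.

A \emph{2-cocycle} on $\Lambda$ with values in an abelian group is a function
$\tau$ on composable pairs such that
\begin{equation}\label{cocycle}
\begin{gathered}
\tau(\lambda,\mu\nu)+\tau(\mu,\nu)=\tau(\lambda\mu,\nu)+\tau(\lambda,\mu),\\
\tau(r(\lambda),\lambda)=\tau(\lambda,s(\lambda))=0 .
\end{gathered}
\end{equation}
Cocycles with values in $\T$ are written multiplicatively.

\begin{defn}[\cite{kps-twisted} Definition 5.2]
For a $\T$-valued 2-cocycle $c$, the $C^*$-algebra $C^*(\Lambda,c)$ is
universal for generators $\{s_\lambda\}_{\lambda\in\Lambda}$ and the relations
\begin{itemize}
\item[(CK1)] the $s_v$, $v\in\Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_\lambda s_\mu=c(\lambda,\mu)s_{\lambda\mu}$ if
$s(\lambda)=r(\mu)$;
\item[(CK3)] $s_\lambda^*s_\lambda=s_{s(\lambda)}$;
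\item[(CK4)] $s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*$ for
$v\in\Lambda^0$ and $n\in\N^k$.
\end{itemize}
\end{defn}

By universality, $\gamma_\eta(s_\lambda)=e^{i\eta\cdot d(\lambda)}s_\lambda$
defines a continuous action of $\R^k$ on $C^*(\Lambda,c)$, which we call the
\emph{gauge action}.

Let $\Lambda^\infty$ be the infinite path space (\cite{kp} Section 2). A point
$x\in\Lambda^\infty$ is a family of paths $x(0,n)\in\Lambda^n$, $n\in\N^k$,
such that $x(0,m)$ is an initial segment of $x(0,n)$ when $m\leq n$. The sets
$Z(\nu)=\{x:x(0,d(\nu))=\nu\}$ are nonempty and form a basis of compact open
sets for a Hausdorff topology. Concatenation $x\mapsto\lambda x$ is a
homeomorphism $Z(s(\lambda))\to Z(\lambda)$, determined by
\begin{equation}\label{concat}
(\lambda x)(0,n+d(\lambda))=\lambda\,x(0,n).
\end{equation}

Put $p_\nu=s_\nu s_\nu^*$. For fixed $n$, the projections
$\{p_\nu\}_{\nu\in\Lambda^n}$ are pairwise orthogonal by (CK1) and (CK4), so
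$1_{Z(\nu)}\mapsto p_\nu$ is a contractive $*$-homomorphism on
$\operatorname{span}\{1_{Z(\nu)}:\nu\in\Lambda^n\}$. These algebras increase
with $n$ and have dense union in $C_0(\Lambda^\infty)$. The maps are
compatible, because $p_{\nu\alpha}=s_\nu p_\alpha s_\nu^*$ and hence
$p_\nu=\sum_{\alpha\in s(\nu)\Lambda^m}p_{\nu\alpha}$. We obtain the usual
$*$-homomorphism
\[\iota:C_0(\Lambda^\infty)\to C^*(\Lambda,c),\qquad \iota(1_{Z(\nu)})=p_\nu .\]
Its image is fixed pointwise by $\gamma$. It is nondegenerate, since the finite
sums of vertex projections form an approximate unit.

\subsection{Crossed products}\label{xprods}

We use the same symbol for a nondegenerate homomorphism and for its extension
to the multiplier algebra. The following facts can be found in Chapters 2 and 3
of \cite{williams}.

Let $\gamma$ be an action of $\R^k$ on a $C^*$-algebra $A$, and let
$B=A\rtimes\R^k$. Then $M(B)$ contains a nondegenerate copy of $A$ and a
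strictly continuous unitary group $\{u_\eta\}_{\eta\in\R^k}$ with
$u_\eta au_\eta^*=\gamma_\eta(a)$. The elements $a\int g(\eta)u_\eta\,d\eta$,
for $a\in A$ and $g\in C_c(\R^k)$, span a dense subspace of $B$. A
\emph{covariant pair} in $M(E)$ consists of a nondegenerate homomorphism
$\pi:A\to M(E)$ and a strictly continuous unitary group $U$ in $M(E)$ with
$U_\eta\pi(a)U_\eta^*=\pi(\gamma_\eta(a))$. Each such pair \emph{integrates} to
a unique nondegenerate homomorphism $B\to M(E)$ with $a\mapsto\pi(a)$ and
$u_\eta\mapsto U_\eta$. For the trivial action on $C_0(Y)$, the Fourier
transform identifies the crossed product with $C_0(Y\times\R^k)$, and $u_\eta$
with the function $e_\eta(x,\xi)=e^{i\eta\cdot\xi}$.

\begin{thm}[Connes \cite{connes}]\label{thom}
For each $C^*$-algebra $A$ with a continuous action of $\R^k$ there is an
isomorphism $\theta_A:K_*(A)\to K_{*+k}(A\rtimes\R^k)$. It is natural: if
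$\phi:D\to A$ is an equivariant $*$-homomorphism, then
$\theta_A\circ\phi_*=(\phi\rtimes\R^k)_*\circ\theta_D$.
\end{thm}

The statement for $\R^k$ is the statement for $\R$ applied to one coordinate at
a time, using $A\rtimes\R^k\cong(A\rtimes\R^{k-1})\rtimes\R$.

\section{Homotopies of cocycles}\label{homotopies}

\begin{defn}[\cite{gillaspy} Section 3]
A \emph{homotopy} from $c_0$ to $c_1$ is a family $\{c_t\}_{t\in[0,1]}$ of
$\T$-valued 2-cocycles on $\Lambda$ such that every function
$t\mapsto c_t(\lambda,\mu)$ is continuous.
\end{defn}

The proof of Theorem \ref{main} uses the homotopy only to take a logarithm.

\begin{lemma}\label{log}
If $c_0$ and $c_1$ are homotopic, then $c_1=e^{i\tau}c_0$ for some real-valued
2-cocycle $\tau$.
\end{lemma}
\begin{proof}
By path lifting, $c_t(\lambda,\mu)=e^{i\tau_t(\lambda,\mu)}c_0(\lambda,\mu)$
for a continuous real function $t\mapsto\tau_t(\lambda,\mu)$ vanishing at
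$t=0$. In each of the identities \eqref{cocycle} for $\tau_t$, the difference
of the two sides is continuous in $t$, lies in $2\pi\Z$, and vanishes at $t=0$.
It therefore vanishes identically, and we take $\tau=\tau_1$.
\end{proof}

The cocycle $\tau$ need not be the coboundary of a scalar function on
$\Lambda$. It becomes a coboundary once we allow coefficients in the functions
on
\[X=\Lambda^\infty\times\R^k .\]
Write $X_\nu=Z(\nu)\times\R^k$, a clopen subset of $X$. For
$y=(x,\xi)\in X_{s(\mu)}$, put
\[\mu y=(\mu x,\ \xi+d(\mu)).\]

\begin{lemma}\label{primitive}
Let $\tau$ be a real-valued 2-cocycle on $\Lambda$. There are continuous
functions $h_\lambda:X_{s(\lambda)}\to\R$, $\lambda\in\Lambda$, such that
$h_v=0$ for $v\in\Lambda^0$ and
\begin{equation}\label{h}
h_\lambda(\mu y)+h_\mu(y)-h_{\lambda\mu}(y)=\tau(\lambda,\mu)
\end{equation}
whenever $s(\lambda)=r(\mu)$ and $y\in X_{s(\mu)}$.
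\end{lemma}
\begin{proof}
Let $\one=(1,\dots,1)\in\N^k$. A path of degree at least $\one$ factors
uniquely as $\nu\alpha$ with $d(\alpha)=\one$, so we can define
$\kappa:\Lambda\to\R$ recursively by
\[\kappa(\nu)=0\ \text{ if }d(\nu)\not\geq\one,\qquad
\kappa(\nu\alpha)=\kappa(\nu)+\tau(\nu,\alpha)\ \text{ if }d(\alpha)=\one .\]
For composable $\lambda,\nu$, set
\[b(\lambda,\nu)=\tau(\lambda,\nu)+\kappa(\nu)-\kappa(\lambda\nu).\]
Then $b(r(\nu),\nu)=0$, and
\begin{equation}\label{b1}
b(\lambda,\mu\nu)+b(\mu,\nu)-b(\lambda\mu,\nu)=\tau(\lambda,\mu),
\end{equation}
since the terms involving $\kappa$ cancel and what remains is \eqref{cocycle}.
If $d(\alpha)=\one$, then \eqref{cocycle} also gives
\begin{equation}\label{b2}
b(\lambda,\nu\alpha)-b(\lambda,\nu)
=\tau(\lambda,\nu\alpha)-\tau(\lambda,\nu)+\tau(\nu,\alpha)-\tau(\lambda\nu,\alpha)=0 .
\end{equation}

For $x\in Z(s(\lambda))$ and $n\in\Z^k$, choose $N\in\N$ with $n+N\one\geq0$
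and put
\[b_\lambda(x,n)=b\big(\lambda,\,x(0,n+N\one)\big).\]
By \eqref{b2}, this does not depend on $N$. It is locally constant in $x$,
because it depends only on an initial segment. For $x\in Z(s(\mu))$, taking
$\nu=x(0,n+N\one)$ in \eqref{b1} and using \eqref{concat} gives
\begin{equation}\label{b3}
b_\lambda(\mu x,n+d(\mu))+b_\mu(x,n)-b_{\lambda\mu}(x,n)=\tau(\lambda,\mu).
\end{equation}

This is \eqref{h} at the integer points, and it remains to interpolate. The
function $\rho(\xi)=\prod_{l=1}^k\max\{0,1-|\xi_l|\}$ satisfies
$\sum_{n\in\Z^k}\rho(\xi-n)=1$. Define
\[h_\lambda(x,\xi)=\sum_{n\in\Z^k}\rho(\xi-n)\,b_\lambda(x,n).\]
The sum is locally finite, so $h_\lambda$ is continuous, and $h_v=0$ for
vertices $v$. Shifting the index of summation shows that
\[h_\lambda(\mu x,\xi+d(\mu))=\sum_{n\in\Z^k}\rho(\xi-n)\,b_\lambda(\mu x,n+d(\mu)).\]
Hence multiplying \eqref{b3} by $\rho(\xi-n)$ and summing over $n$ yields
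\eqref{h}.
\end{proof}

\section{The main theorem}\label{final}

We can now prove the result announced in the introduction.

\begin{thm}[\cite{gillaspy} Theorem 4.1]\label{main}
Suppose that $c_0$ and $c_1$ are homotopic 2-cocycles on a row-finite $k$-graph
$\Lambda$ with no sources. There is an isomorphism
\[K_*(C^*(\Lambda,c_0))\cong K_*(C^*(\Lambda,c_1))\]
which takes $[s_v]$ to $[s_v]$ for every vertex $v$.
\end{thm}

We first establish the isomorphism of crossed products (Proposition
\ref{iso}), and then pass to $K$-theory.

\subsection{The crossed product by the gauge action}

Fix a $\T$-valued 2-cocycle $c$, and write $A=C^*(\Lambda,c)$ and
$B=A\rtimes_\gamma\R^k$. The map $\iota$ is equivariant for the trivial action
on $C_0(\Lambda^\infty)$, so it induces
\[j=\iota\rtimes\R^k:C_0(X)\to B ,\]
the integrated form of $(\iota,u)$. Since $\iota$ is nondegenerate, so is $j$,
and
\begin{equation}\label{span}
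B=\clsp\,A\,j(C_0(X)).
\end{equation}
The extension $j:C_b(X)\to M(B)$ satisfies $j(1_{X_\nu})=p_\nu$ and
$j(e_\eta)=u_\eta$.

\begin{lemma}\label{commute}
For $f\in C_b(X)$ and $\lambda\in\Lambda$, let $f^\lambda(y)=f(\lambda y)$ on
$X_{s(\lambda)}$ and $f^\lambda=0$ elsewhere. Then
$j(f)s_\lambda=s_\lambda j(f^\lambda)$.
\end{lemma}
\begin{proof}
Fix $\lambda$. For $f=e_\eta$ we have
$f^\lambda=e^{i\eta\cdot d(\lambda)}1_{X_{s(\lambda)}}e_\eta$, and the identity
is the covariance relation
$u_\eta s_\lambda=e^{i\eta\cdot d(\lambda)}s_\lambda u_\eta$. For
$f=1_{X_{\mu\nu}}$ with $d(\mu)=d(\lambda)$, we have
$f^\lambda=\delta_{\mu,\lambda}1_{X_\nu}$, and
\[j(f)s_\lambda=s_\mu p_\nu s_\mu^*s_\lambda
=\delta_{\mu,\lambda}\,s_\lambda p_\nu=s_\lambda j(f^\lambda).\]
Together these functions form a self-adjoint family which contains $1$ and
separates the points of $X$. The identity passes to linear combinations,
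products and norm limits, so it holds on the $C^*$-algebra $E$ they generate.

Now let $f\in C_b(X)$. For each compact $K\subseteq X$, restriction
$E\to C(K)$ is onto by the Stone--Weierstrass theorem, so there is $f_K\in E$
with $f_K|_K=f|_K$ and $\|f_K\|\leq\|f\|$. As $K$ increases, $f_K\to f$ and
$f_K^\lambda\to f^\lambda$ strictly in $C_b(X)=M(C_0(X))$. Since $j$ is
strictly continuous on bounded sets, the identity holds for $f$.
\end{proof}

Given a second cocycle $c'$, we denote the corresponding objects by
$A'$, $B'$, $s'_\lambda$, $u'_\eta$, $\iota'$, and $j'$.

\begin{prop}\label{iso}
If $c'=e^{i\tau}c$ for a real-valued 2-cocycle $\tau$, then there is an
isomorphism $\Phi:B'\to B$ such that $\Phi\circ j'=j$.
\end{prop}
\begin{proof}
Take $h_\lambda$ as in Lemma \ref{primitive}, and let $w_\lambda\in C_b(X)$
equal $e^{ih_\lambda}$ on $X_{s(\lambda)}$ and $0$ elsewhere. Then
\[w_v=1_{X_v},\qquad |w_\lambda|^2=1_{X_{s(\lambda)}},\qquad
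(w_\lambda)^\mu\,w_\mu=e^{i\tau(\lambda,\mu)}w_{\lambda\mu},\]
the last equation being the exponential of \eqref{h}. Define
\[S_\lambda=s_\lambda\,j(w_\lambda)\in M(B).\]
The first two equations give $S_v=s_v$, $S_\lambda^*S_\lambda=s_{s(\lambda)}$,
and $S_\lambda S_\lambda^*=p_\lambda$, so the $S_\lambda$ satisfy (CK1), (CK3),
and (CK4). The third equation and Lemma \ref{commute} give
\[S_\lambda S_\mu=s_\lambda s_\mu\,j\big((w_\lambda)^\mu w_\mu\big)
=c(\lambda,\mu)e^{i\tau(\lambda,\mu)}s_{\lambda\mu}\,j(w_{\lambda\mu})
=c'(\lambda,\mu)S_{\lambda\mu},\]
which is (CK2) for $c'$. Thus $s'_\lambda\mapsto S_\lambda$ defines a
homomorphism $\pi:A'\to M(B)$. Since $S_\lambda S_\lambda^*=p_\lambda$, we have
$\pi\circ\iota'=\iota$; in particular, $\pi$ is nondegenerate.

The unitary $u_\eta=j(e_\eta)$ commutes with $j(w_\lambda)$, so
$u_\eta S_\lambda u_\eta^*=e^{i\eta\cdot d(\lambda)}S_\lambda$. Hence $(\pi,u)$
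is a covariant pair, and it integrates to $\Phi:B'\to M(B)$ with
\[\Phi(s'_\lambda)=s_\lambda\,j(w_\lambda),\qquad\Phi(u'_\eta)=u_\eta .\]
Both $\Phi\circ j'$ and $j$ are the integrated form of $(\iota,u)$, so they
agree on $C_0(X)$ and therefore on $C_b(X)$. As $j(C_0(X))\subseteq B$,
Equation \eqref{span} for $B'$ shows that $\Phi(B')\subseteq B$.

Interchanging $c$ and $c'$, and replacing $\tau$ and $h_\lambda$ by their
negatives, we obtain a nondegenerate homomorphism $\Psi:B\to B'$ with
\[\Psi(s_\lambda)=s'_\lambda\,j'(\overline{w_\lambda}),\qquad
\Psi(u_\eta)=u'_\eta,\qquad\Psi\circ j=j'.\]
Then $\Psi\Phi(s'_\lambda)=s'_\lambda\,j'(|w_\lambda|^2)=s'_\lambda$ and
$\Psi\Phi(u'_\eta)=u'_\eta$, so $\Psi\Phi$ is the identity. By symmetry, so is
$\Phi\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{log}, Proposition \ref{iso} applies with $c=c_0$ and $c'=c_1$.
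Theorem \ref{thom} then gives a degree-preserving isomorphism
\[\Theta=\theta_A^{-1}\circ\Phi_*\circ\theta_{A'}:
K_*(C^*(\Lambda,c_1))\to K_*(C^*(\Lambda,c_0)).\]
Let $D=C_0(\Lambda^\infty)$, with the trivial action. By naturality of
$\theta$,
\[\Theta\circ\iota'_*=\theta_A^{-1}\circ\Phi_*\circ j'_*\circ\theta_D
=\theta_A^{-1}\circ j_*\circ\theta_D=\iota_* .\]
Evaluating at $[1_{Z(v)}]\in K_0(D)$ gives $\Theta[s'_v]=[s_v]$.
\end{proof}

\begin{rmk}
For the rotation algebras, take $\Lambda=\N^2$, $c=1$, and
$\tau(m,n)=a\,m_2n_1$ with $a\in\R$. Then $X=\R^2$, and $h_m(\xi)=a\,m_2\xi_1$
is one solution of \eqref{h}. With this choice, $\Phi$ sends the generators of
the rotation algebra to $s_{(1,0)}$ and $s_{(0,1)}u_{(a,0)}$. This is the
familiar isomorphism from Rieffel deformation; Lemma \ref{primitive} supplies a
substitute for these linear functions on an arbitrary $k$-graph.
\end{rmk}

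\begin{rmk}
The Thom isomorphism is implemented by an invertible Kasparov class
\cite{fs}. Proposition \ref{iso} therefore also shows that $C^*(\Lambda,c_0)$
and $C^*(\Lambda,c_1)$ are $KK$-equivalent.
\end{rmk}

\subsection{The groupoid formulation}

The introduction of \cite{gillaspy} phrases the theorem in terms of the path
groupoid $\G_\Lambda$ of \cite{kp}. This groupoid has a basis of compact open
sets
\[Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x):x\in Z(s(\mu))\},\qquad s(\mu)=s(\nu).\]
To translate, we recall Lemmas 6.3 and 6.6 and Corollary 7.8 of
\cite{kps-twisted}, none of which was used above. One can fix a set
$\mathcal P$ of pairs $(\mu,\nu)$ for which the sets $Z(\mu,\nu)$ partition
$\G_\Lambda$. Given composable $g_1,g_2$, put $g_3=g_1g_2$, and let
$(\mu_l,\nu_l)\in\mathcal P$ be the pair with $g_l\in Z(\mu_l,\nu_l)$. There
are paths $\alpha_1,\alpha_2,\alpha_3$ such that
\begin{equation}\label{paths}
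\begin{gathered}
g_l\in Z(\mu_l\alpha_l,\nu_l\alpha_l)\quad(l=1,2,3),\\
\nu_1\alpha_1=\mu_2\alpha_2,\qquad\mu_1\alpha_1=\mu_3\alpha_3,\qquad
\nu_2\alpha_2=\nu_3\alpha_3 .
\end{gathered}
\end{equation}
The number
\[\sigma_c(g_1,g_2)=
\frac{c(\mu_1,\alpha_1)\,c(\mu_2,\alpha_2)\,c(\nu_3,\alpha_3)}
{c(\nu_1,\alpha_1)\,c(\nu_2,\alpha_2)\,c(\mu_3,\alpha_3)}\]
is independent of the choice of the $\alpha_l$. It defines a continuous
2-cocycle on $\G_\Lambda$, and $C^*(\G_\Lambda,\sigma_c)\cong C^*(\Lambda,c)$.

\begin{cor}[\cite{gillaspy}]
If $\{c_t\}_{t\in[0,1]}$ is a homotopy of 2-cocycles on $\Lambda$, then
$\{\sigma_{c_t}\}_{t\in[0,1]}$ is a homotopy of 2-cocycles on $\G_\Lambda$;
that is, $\sigma_{c_t}(g_1,g_2)$ is jointly continuous in $(g_1,g_2,t)$.
Moreover,
\[K_*(C^*(\G_\Lambda,\sigma_{c_0}))\cong K_*(C^*(\G_\Lambda,\sigma_{c_1})).\]
\end{cor}
\begin{proof}
The conditions \eqref{paths} are open in $(g_1,g_2)$ and do not involve the
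cocycle. So, as in \cite{gillaspy}, the same paths $\mu_l,\nu_l,\alpha_l$ serve
for all nearby composable pairs and all $t$. Locally, then,
$\sigma_{c_t}(g_1,g_2)$ is a continuous function of $t$ alone. The last
assertion is Theorem \ref{main}.
\end{proof}

\section{Future work}

Lemma \ref{primitive} relies on the fact that every point of $\Lambda^\infty$
has initial segments of all degrees. This can fail for the boundary paths of a
finitely aligned $k$-graph. In that setting, Sims, Whitehead, and Whittaker
(\cite{sww} Theorem 6.1) proved invariance of $K$-theory under twisting by the
exponential of a real cocycle, by the method of \cite{kps-kthy}. It would be
interesting to find an equally explicit solution of \eqref{h} on the boundary
path space, and so to obtain their result from an isomorphism of crossed
products.

\end{document}
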